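# A one-page proof of the Burris–Yeats ratio theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a power series with aperiodic support and nonnegative coefficients $O(k^{\theta k}/k!)$, where $0<\theta<1$. Burris and Yeats proved that the coefficients of $e^G$ satisfy $f_n=o(f_{n-1})$. Their proof rests on Hayman's saddle-point theory. We give a short, self-contained proof by exchanging parts in an integer partition. A small variation gives the optimal rate, $f_n/f_{n-1}=O((\log n)^{\theta-1})$.

## 1. Introduction

Throughout,
$$G(x)=\sum_{k\ge1}g_kx^k\quad(g_k\ge0),\qquad F(x)=e^{G(x)}=\sum_{n\ge0}f_nx^n,\qquad A=\{k:g_k>0\}.$$

**Theorem 1** (Burris and Yeats [2, Theorem 5]). *Suppose that $\gcd A=1$ and that $g_k=O(k^{\theta k}/k!)$ for some $\theta\in(0,1)$. Then $f_n>0$ for all large $n$, and $f_{n-1}/f_n\to\infty$.*

Combined with Compton's theorems [3, 4], this gives a labelled monadic second-order 0–1 law for adequate classes with $O(n^{\theta n})$ labelled connected structures of size $n$. It thereby answers the labelled part of Question 8.3 of [3]. Bell [1] had answered the unlabelled part. The growth hypothesis is best possible in the sense of [2, Proposition 6].

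### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It has three stages.

1. For polynomial $G$, it uses three results of Hayman [6, Theorem X, Corollaries II and IV]: the admissibility of $e^G$, the saddle-point formula for its coefficients, and the ratio theorem for admissible functions. The polynomial case of Theorem 1 is thus imported from complex analysis.
2. It evaluates the saddle-point formula to obtain $\log f_n\sim-(n\log n)/\deg G$ for polynomial $G$.
3. It splits a general $G$ into a polynomial and a tail, and transfers the result through two convolution lemmas.

In related work, Maciá [7] proves a central limit theorem for the distributions $(f_nx^n/F(x))_{n\ge0}$ when $G$ is entire of finite order. That result also holds for $G=x^2$, so it does not by itself control consecutive coefficients.

### What is new

Section 2 replaces all three stages by one inequality, which compares the weight of a partition of $n$ with that of a partition of $n-1$. The only facts used are Bézout's identity, the bound $k!\ge(k/e)^k$, and the root test. The proof needs no complex analysis, no estimate of the size of $f_n$, and no reduction to polynomials.

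The method also gives a rate of convergence, which [2] does not. Under the hypotheses of Theorem 1, $G$ is entire. So for $n\ge1$ the equation $xG'(x)=n$ has a unique positive solution $x_n$, and $x_n$ increases to infinity.

**Theorem 2.** *Under the hypotheses of Theorem 1,*
$$1\le\limsup_{n\to\infty}\frac{x_nf_n}{f_{n-1}}<\infty .$$
*In particular $f_n/f_{n-1}=O((\log n)^{\theta-1})$. For $g_k=k^{\theta k}/k!$, this $O$ cannot be replaced by $o$.*

When $F$ is admissible, Hayman's theory gives the more precise relation $f_{n-1}/f_n\sim x_n$. Theorem 2 does not assume admissibility. It is proved in Section 3 and is not needed for Theorem 1.

Comparing two counts by a local modification is the standard *switching method*; see, for example, [5]. The choice of an index $\ell>1/(1-\theta)$ comes from [2]. The new ingredient is the rule that decides which parts to exchange.

## 2. Proof of Theorem 1

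All partitions below have their parts in $A$. If a partition $\lambda$ has $m_k$ parts equal to $k$, give it the weight $w(\lambda)=\prod_{k\in A}g_k^{m_k}/m_k!$. Expanding $F=\prod_k e^{g_kx^k}$ gives
$$f_n=\sum_{\lambda\vdash n}w(\lambda).$$

Fix $\ell\in A$ such that
$$k^{1/\ell}g_k^{1/k}\to0\qquad(k\to\infty).\tag{1}$$
If $A$ is finite, any $\ell\in A$ will do. Otherwise take $\ell>1/(1-\theta)$, which works because $k!\ge(k/e)^k$ gives $g_k^{1/k}=O(k^{\theta-1})$.

**The moves.** Since $\gcd A=1$, every residue class modulo $\ell$ contains a sum of elements of $A$, with repetitions allowed. Fix one such sum in each class, and an integer $N$ larger than $\ell$ and than all these sums. Padding with copies of $\ell$ gives a partition $\pi_j$ of every $j\ge N-1$. Its parts are less than $N$, and each part other than $\ell$ occurs at most $N$ times. In particular, $f_j>0$ for $j\ge N-1$.

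For $k\in A$, let $t=t_k$ be $1$ if $k\ge N$, and $N$ if $k<N$. The *$k$-move* is:

> Delete $t$ parts equal to $k$, then insert the parts of $\pi_{kt-1}$.

It is defined whenever $m_k\ge t$, and it lowers the size by one. For each fixed $k$ it is injective.

**Choosing a move.** Define the *height* of a nonempty partition $\lambda$ by
$$r=\max_k\ k^{1/\ell}m_k^{1/k}.$$
Every part $s$ of $\lambda$ satisfies $s\le r^\ell$ and $m_s\le r^s$. So only finitely many partitions have height below any given bound. Hence the least height $R_n$ of a partition of $n$ tends to infinity.

Take $n$ so large that $R_n\ge N^2$. Given $\lambda\vdash n$, let $k$ be the least index attaining the maximum, and apply the $k$-move to obtain $\lambda'\vdash n-1$. The move is defined: if $k\ge N$ then $m_k\ge1=t$, and if $k<N$ then $N^2\le r\le km_k$ gives $m_k\ge N=t$.

**The change in weight.** Since $m_k-t+1\ge m_k/t$, the deletion multiplies the weight by
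$$\frac{m_k(m_k-1)\cdots(m_k-t+1)}{g_k^{\,t}}\ \ge\ \Big(\frac{m_k}{t\,g_k}\Big)^{t}=\frac{r^{kt}}{(t\,k^{k/\ell}g_k)^t}.\tag{2}$$

Each part $s$ is inserted at most $Nr^s$ times. This is clear for $s\ne\ell$, and $\ell$ is inserted at most $kt\le Nr^\ell$ times. So the multiplicity of $s$ never exceeds $(N+1)r^s$.

Fix $C\ge1$ with $C\ge(N+1)/g_s$ for all $s\in A$ less than $N$. Inserting one part $s$ multiplies the weight by $g_s$ divided by the new multiplicity of $s$, hence by at least $1/(Cr^s)$. The inserted parts sum to $kt-1$, so together they multiply the weight by at least $C^{-kt}r^{-(kt-1)}$.

On combining this with (2), exactly one factor $r$ survives:
$$r\,w(\lambda)\le c_k\,w(\lambda'),\qquad\text{where } c_k=\big(t_k\,C^k\,k^{k/\ell}g_k\big)^{t_k}.\tag{3}$$

**Summing.** For $k\ge N$ we have $c_k^{1/k}=Ck^{1/\ell}g_k^{1/k}$, so $\sum_{k\in A}c_k<\infty$ by (1) and the root test. Now sum (3) over all $\lambda\vdash n$. Each $\lambda'$ arises at most once for each $k$, so
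$$R_n\,f_n\le\Big(\sum_{k\in A}c_k\Big)f_{n-1}.$$
Since $R_n\to\infty$, the theorem follows. ∎

## 3. The optimal rate: proof of Theorem 2

**Upper bound.** We keep the same moves and change only the height. Put $u_k=g_k$ for $k<N$ and $u_k=4^kg_k$ for $k\ge N$. For $\lambda\vdash n$, let
$$\rho=\max_{k\in A}\,(m_k/u_k)^{1/k}.$$
Then $n=\sum_k km_k\le\sum_k kg_k(4\rho)^k$, so $\rho\ge x_n/4$. In particular $\rho\to\infty$ as $n\to\infty$, uniformly in $\lambda$.

Let $k$ be the least index attaining the maximum, let $t=t_k$, and let $b_s$ be the multiplicity of $s$ in $\pi_{kt-1}$. For all large $n$ and all $\lambda\vdash n$, the following hold.

* $m_k\ge t$. This is clear if $k\ge N$. For the finitely many $k<N$, it follows from $m_k=g_k\rho^k$.
* $b_s\le g_s\rho^s$ for each inserted part $s\ne\ell$. Indeed $b_s\le N$, and only finitely many $s$ can occur.
* $b_\ell\le g_\ell\rho^\ell$. By (1) and $m_k\ge1$, all but finitely many $k\in A$ satisfy
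$$b_\ell\le Nk\le g_\ell\,u_k^{-\ell/k}\le g_\ell\,\rho^\ell.$$
For the remaining $k$, the bound $Nk\le g_\ell\rho^\ell$ holds once $\rho$ is large.

So the $k$-move is defined. An inserted part $s$ is less than $N$, so $m_s\le g_s\rho^s$, and its multiplicity never exceeds $2g_s\rho^s$. Each insertion of $s$ therefore multiplies the weight by at least $1/(2\rho^s)$. Together with the inequality in (2), this gives
$$\frac{w(\lambda')}{w(\lambda)}\ge\Big(\frac{u_k\rho^k}{t\,g_k}\Big)^t2^{-kt}\rho^{-(kt-1)}=\frac{\rho}{d_k},\qquad\text{where } d_k=\Big(\frac{t_k2^kg_k}{u_k}\Big)^{t_k}.$$
For $k\ge N$ we have $d_k=2^{-k}$, so $\sum_{k\in A}d_k$ is finite. Summing as before yields
$$x_nf_n\le4\Big(\sum_{k\in A}d_k\Big)f_{n-1}.$$

**Lower bound.** Suppose the upper limit is less than $1$. Then there are $q\in(0,1)$ and $K$ such that $f_n\le Kq^n/(x_1\cdots x_n)$ for all $n\ge0$.

We use the classical computation of the maximum term of a power series from its central index. The number of $j\ge1$ with $x_j\le y$ is $\lfloor yG'(y)\rfloor$. So for $x>0$,
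$$\log\frac{x^n}{x_1\cdots x_n}\le\sum_{j:\,x_j\le x}\log\frac{x}{x_j}=\int_0^x\lfloor yG'(y)\rfloor\,\frac{dy}{y}\le G(x).$$
Hence $f_nx^n/F(x)\le Kq^n$ for all $n$ and all $x>0$. For fixed $n$, the left side tends to $0$ as $x\to\infty$, because $F(x)\ge\exp(g_\ell x^\ell)$. Dominated convergence now gives $\sum_nf_nx^n/F(x)\to0$. But this sum equals $1$, a contradiction.

**The logarithmic rate.** Put $\delta=1-\theta$, so that $g_k\le K'(e/k^\delta)^k$ for some constant $K'$. For $x>0$ let $y=(2ex)^{1/\delta}$. Since $(y/k)^k\le e^y$,
$$xG'(x)\le K'\sum_{k\ge1}k\,2^{-k}(y/k)^{\delta k}\le2K'e^{\delta y}.$$
Taking $x=x_n$ shows that $x_n\ge c(\log n)^\delta$ for some $c>0$ and all large $n$. The upper bound then gives $f_n/f_{n-1}=O((\log n)^{-\delta})$.

Finally, let $g_k=k^{\theta k}/k!$, so that $g_k\ge k^{-\delta k}$. For $n\ge2$, take $k=\lceil\log n\rceil$ and $x=ek^\delta$. Then $xG'(x)\ge g_kx^k\ge e^k\ge n$, so $x_n\le e\lceil\log n\rceil^\delta$. The lower bound gives
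$$\limsup_{n\to\infty}\,(\log n)^{\delta}\,\frac{f_n}{f_{n-1}}\ge\frac1e.$$
This completes the proof. ∎
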